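\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PA}{\ensuremath{(\mathcal A)}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Solvable hereditarily minimal groups]{A short proof of the classification of locally compact solvable hereditarily minimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

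\begin{abstract}
A topological group is hereditarily minimal when each of its subgroups is minimal. Xi, Dikranjan, Shlossberg and Toller determined the infinite locally compact solvable groups with this property. We give a short proof of their theorem. It uses only Prodanov's theorem on compact abelian groups, Stephenson's theorem, the minimality criterion and elementary group theory. The main step is a Frattini argument, which treats all primes, and groups with or without torsion, at the same time.

We then extend the classification to complete locally solvable groups, answering a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

All topological groups considered here are Hausdorff. Such a group is \emph{minimal} when its topology cannot be properly weakened to another Hausdorff group topology \cite{Do,St}, and \emph{hereditarily minimal} when each of its subgroups, closed or not, is minimal. Compact groups are minimal, and the following classical criterion decides which of their dense subgroups are.

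\begin{fact}[Minimality Criterion \cite{P,St}, see also \cite{Ba}]\label{fact:crit}
A dense subgroup $H$ of a compact group $K$ is minimal if and only if $H\cap M\neq\{e\}$ for each closed normal subgroup $M\ne\{e\}$ of $K$.
\end{fact}

For locally compact abelian groups, hereditary minimality is described by two theorems of Stephenson and Prodanov.

\begin{fact}[{\cite[Theorem 1]{St}}]\label{fact:st}
If a locally compact abelian group is minimal, then it is compact.
\end{fact}

\begin{fact}[\cite{P}]\label{fact:pr}
Up to topological isomorphism, the infinite hereditarily minimal compact abelian groups are exactly the groups $\Z_p$ of $p$-adic integers, with $p$ prime.
\end{fact}

Consequently, every locally compact hereditarily minimal group has the following property.

\begin{defi}
A topological group \emph{satisfies} \PA\ if each of its infinite closed abelian subgroups is topologically isomorphic to $\Z_q$, for a prime $q$ that may depend on the subgroup.
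\end{defi}

Xi, Dikranjan, Shlossberg and Toller \cite{XDST} extended Prodanov's theorem to solvable groups. Related classes, in which only the dense or only the closed subgroups are required to be minimal, were studied later in \cite{XDST2,XS}. Our purpose is to give a short proof of the main theorem of \cite{XDST}.

\subsection{Main results}
We first describe the groups that occur, keeping the names they have in \cite{XDST}.

\begin{notation}\label{not:units}
Let $F_p$ be the torsion subgroup of the group of units $\Z_p^*$. It is cyclic, of order $p-1$ for odd $p$, and $F_2=\{\pm1\}$. Put $C_p=1+p\Z_p$ for odd $p$, and $C_2=1+4\Z_2$. As topological groups,
\[
\Z_p^*=F_p\times C_p,\qquad C_p\cong\Z_p .
\]
Thus the non-trivial closed subgroups of $C_p$ are the groups $C_p^{p^n}=\{c^{p^n}:c\in C_p\}$, $n\in\N$.

For $U\leq\Z_p^*$, the group $\Z_p\rtimes U$ has the product topology and the operation $(a,u)(b,v)=(a+ub,uv)$. We call $U$ \emph{admissible} if it is finite or topologically isomorphic to $\Z_p$.
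\end{notation}

\begin{example}[{\cite[Example 1.11]{XDST}}]\label{ex:list}
Let $p$ be a prime, $F\leq F_p$ and $n\in\N$. Define
\[
K_{p,F}=\Z_p\rtimes F,\qquad M_{p,n}=\Z_p\rtimes C_p^{p^n},\qquad T_n=\Z_2\rtimes_{\beta_n}C_2^{2^n}.
\]
In the last group the action is $\beta_n(y,a)=\varepsilon_n(y)ya$, where $\varepsilon_n:C_2^{2^n}\to\{\pm1\}$ is the homomorphism with kernel $C_2^{2^{n+1}}$.
\end{example}

\begin{theoremA}[{\cite[Theorem D]{XDST}}]
An infinite locally compact solvable group is hereditarily minimal if and only if it is topologically isomorphic to one of the groups $K_{p,F}$, $M_{p,n}$, $T_n$.
\end{theoremA}

The three families together consist of the groups $\Z_p\rtimes U$ with $U$ admissible (Lemma \ref{lem:list}). So the harder half of Theorem A is contained in the next statement, which involves neither minimality nor local compactness.

\begin{theoremB}
An infinite solvable topological group satisfying \PA\ is topologically isomorphic to $\Z_p\rtimes U$ for some prime $p$ and some admissible $U\leq\Z_p^*$.
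\end{theoremB}

In \cite[Question 7.5]{XDST} it is asked whether the classification extends to locally solvable groups. A short additional argument shows that it does, and that local compactness can be weakened to completeness.

\begin{theoremC}
An infinite complete locally solvable group is hereditarily minimal if and only if it is topologically isomorphic to one of the groups $K_{p,F}$, $M_{p,n}$, $T_n$.
\end{theoremC}

The only earlier proof of Theorem A that we know is the original one. We keep its plan of first finding a normal subgroup $N\cong\Z_p$ equal to its own centralizer \cite[Proposition 6.7]{XDST}. Each of the three parts of the proof becomes shorter.

\begin{enumerate}
\item \emph{Finding $N$.} In \cite{XDST} this rests on the structure theory developed in Sections 3 and 4 of that paper. That theory uses Lie groups, van Dantzig's theorem, the Hall--Kulatilaka theorem \cite{HK} and Zelmanov's theorem on compact torsion groups \cite{Z}. We use instead an elementary lemma of Baer, whose proof is included.

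\item \emph{Recovering the group from $N$.} In \cite[6.8--6.13]{XDST} torsionfree groups and groups with torsion are handled separately, and each case is divided according to whether $p=2$. One subcase needs an analysis of crossed homomorphisms. We replace all of this by Proposition \ref{prop:split}, where a Frattini argument shows that the centralizer of a suitable element is a complement to $N$. This is the main new step.

\item \emph{Checking the examples.} In \cite{XDST} the families are treated one by one, using local minimality, the classification in \cite{XDHX}, and a criterion for compact solvable groups \cite[Theorem 6.3]{XDST}. Here one direct argument covers them all (Proposition \ref{prop:suff}).
\end{enumerate}

Section \ref{sec:semi} deals with the groups $\Z_p\rtimes U$, and Section \ref{sec:AB} completes the proofs of Theorems A and B. Theorem C is deduced in Section \ref{sec:C}, and Section \ref{sec:rem} contains two remarks.

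\subsection{Notation and terminology}
We write $\N=\{0,1,2,\dots\}$. For a group $G$, the symbols $e$, $G'$, $Z(G)$ and $C_G(X)$ stand for the identity, the derived subgroup, the center and the centralizer of $X$, and $[x,y]=xyx^{-1}y^{-1}$. We say that $G$ has \emph{class at most two} if $G'\leq Z(G)$, that is, if it satisfies the law $[[x,y],z]=e$. A group is \emph{locally solvable} (\emph{locally finite}) if its finitely generated subgroups are solvable (finite).

The sign $\cong$ means topological isomorphism. Completeness refers to the two-sided uniformity, so locally compact groups are complete. We use freely that the non-trivial closed subgroups of $\Z_p$ are the groups $p^k\Z_p\cong\Z_p$, and that the continuous automorphisms of $\Z_p$ are the multiplications by units. Numbered references to \cite{XDST} follow the arXiv version.

\section{Semidirect products of $p$-adic integers}\label{sec:semi}

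Both directions of Theorem A depend on the following computation.

\begin{lemma}\label{lem:chi}
Let $N$ be a normal subgroup of a topological group $G$, and let $t:\Z_p\to N$ be a topological isomorphism. There is a continuous homomorphism $\chi:G\to\Z_p^*$ such that
\begin{equation}\label{eq:chi}
g\,t(a)\,g^{-1}=t(\chi(g)a)\qquad(g\in G,\ a\in\Z_p).
\end{equation}
Moreover, $C_G(x)=C_G(N)=\ker\chi$ whenever $e\neq x\in N$.
\end{lemma}

\begin{proof}
Conjugation by $g$ is a continuous automorphism of $N$, so it is the multiplication by a unit $\chi(g)$. The homomorphism $\chi$ is continuous because $\chi(g)=t^{-1}(g\,t(1)\,g^{-1})$. Finally, for $a\neq0$ the equality $\chi(g)a=a$ holds exactly when $\chi(g)=1$.
\end{proof}

In particular, if $C_G(N)=N$, then
\begin{equation}\label{eq:free}
C_G(g)\cap N=\{e\}\qquad\text{for all } g\in G\setminus N.
\end{equation}

The use of a commutator in the next proof comes from \cite[Lemma 2.3 and Proposition 2.7]{XDST}.

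\begin{prop}\label{prop:suff}
If $U\leq\Z_p^*$ is admissible, then the compact group $G=\Z_p\rtimes U$ is hereditarily minimal.
\end{prop}

\begin{proof}
Let $N=\Z_p\times\{1\}$. Here $\chi$ is the projection onto $U$, so $C_G(N)=N$ and \eqref{eq:free} holds. Let $H\neq\{e\}$ be a subgroup of $G$.

Suppose first that $H\cap N=\{e\}$. Then $\chi$ is injective on $H$, so $H$ is abelian. Take $e\neq h\in H$. The compact group $C_G(h)$ contains $H$, and by \eqref{eq:free} it is topologically embedded in $U$ by $\chi$. As $U$ is finite or $U\cong\Z_p$, the group $H$ is minimal by Fact \ref{fact:pr}.

Suppose now that there is $e\neq h\in H\cap N$. Let $M$ be a non-trivial closed normal subgroup of $\overline H$, and take $e\neq m\in M$. Either $m\in N$, or $e\neq[h,m]\in M\cap N$ by \eqref{eq:free}. So the closed subgroup $M\cap N$ of $N$ is non-trivial, and has finite index $p^k$ in $N$. Then $e\neq h^{p^k}\in H\cap M$. By Fact \ref{fact:crit}, $H$ is minimal.
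\end{proof}

Next we match these groups with the list in Theorem A; compare \cite[Proposition 5.8]{XDST}.

\begin{lemma}\label{lem:list}
Up to topological isomorphism, the groups of Example \ref{ex:list} are exactly the groups $\Z_p\rtimes U$ with $U$ admissible.
\end{lemma}

\begin{proof}
The map $\theta_n(y)=\varepsilon_n(y)y$ is a continuous homomorphism $C_2^{2^n}\to\Z_2^*$, injective because $-1\notin C_2$. So its image $U_n$ is admissible, and $(a,y)\mapsto(a,\theta_n(y))$ is a topological isomorphism $T_n\to\Z_2\rtimes U_n$. The groups $F\leq F_p$ and $C_p^{p^n}$ are admissible as well.

Conversely, let $U$ be admissible. If $U$ is finite, then $U\leq F_p$. Otherwise $U=\overline{\langle\zeta c\rangle}$ with $\zeta\in F_p$ and $1\neq c\in C_p$, and $\overline{\langle c\rangle}=C_p^{p^n}$ for some $n$. The order of $\zeta$ is a power of $p$, since $\langle\zeta\rangle$ is a quotient of $U\cong\Z_p$. Hence either $\zeta=1$ and $U=C_p^{p^n}$, or $p=2$ and $\zeta=-1$. In the latter case $\zeta c=\theta_n(c)$, so $U=U_n$.
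\end{proof}

\section{Proof of Theorems A and B}\label{sec:AB}

\subsection{A self-centralizing normal subgroup}

The algebraic content of the following lemma is due to Baer; see the introduction of \cite{Sch}.

\begin{lemma}\label{lem:baer}
A solvable topological group $G$ has a closed normal subgroup $N$ of class at most two such that $C_G(N)\leq N$.
\end{lemma}

\begin{proof}
By Zorn's lemma, choose $N$ maximal among the normal subgroups of class at most two. Its closure is again such a subgroup, so $N$ is closed.

Suppose that $C_G(N)\not\leq N$, and let $D$ be the last term of the derived series of $C_G(N)$ not contained in $N$. Then $D$ is normal in $G$. It centralizes $N$, and $D'\leq N$, so $D$ has class at most two. The normal subgroup $ND$ is a homomorphic image of $N\times D$, so it also has class at most two. This contradicts the maximality of $N$.
\end{proof}

\begin{prop}\label{prop:N}
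An infinite solvable topological group $G$ satisfying \PA\ has a normal subgroup $N$ such that $C_G(N)=N\cong\Z_p$ for some prime $p$.
\end{prop}

\begin{proof}
Take $N$ as in Lemma \ref{lem:baer}, and let $A$ be a maximal abelian subgroup of $N$. Then $A=C_N(A)$. Hence $A$ is closed and $N'\leq Z(N)\leq A$, so $A$ is normal in $N$.

If a finite normal subgroup $X$ of a group $Y$ contains $C_Y(X)$, then $|Y|\leq|X|\cdot|\Aut(X)|<\infty$. As $G$ is infinite, this shows first that $N$ is infinite, and then that $A$ is infinite. By \PA, $A\cong\Z_p$ for some $p$.

Being non-trivial and nilpotent, $N$ has a central element $z\neq e$, and $z\in A$. Lemma \ref{lem:chi}, applied to the normal subgroup $A$ of $N$, gives $N=C_N(z)=C_N(A)=A$. Thus $N\cong\Z_p$ and $C_G(N)=N$.
\end{proof}

\subsection{A centralizer as a complement}

\begin{prop}\label{prop:split}
Let $G$ be a topological group satisfying \PA, with a normal subgroup $N$ such that $C_G(N)=N\cong\Z_p$. Then $G\cong\Z_p\rtimes U$ for an admissible $U\leq\Z_p^*$.
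\end{prop}

\begin{proof}
We may assume that $G\neq N$. Take $t$ and $\chi$ as in Lemma \ref{lem:chi}, and put $U=\chi(G)$. Since $\ker\chi=N$, the group $G/N$ is abelian.

\smallskip
\noindent\textbf{Claim.} \emph{Let $g\in G\setminus N$ and $C=C_G(g)$. Then $\chi$ is injective on $C$, the group $C$ is finite or $C\cong\Z_q$ for a prime $q$, and $\chi(C)$ has finite index in $U$.}
\smallskip

Injectivity is \eqref{eq:free}. It shows that the closed subgroup $C$ is abelian, so \PA\ gives the second assertion. For the third, let $G$ act by conjugation on the coset $Ng$, which is invariant because $G/N$ is abelian. By \eqref{eq:chi},
\[
t(a)\cdot t(b)g\cdot t(a)^{-1}=t\bigl(b+(1-\chi(g))a\bigr)\,g\qquad(a,b\in\Z_p).
\]
So the $N$-orbits in $Ng$ correspond to the cosets of $(1-\chi(g))\Z_p$ in $\Z_p$. There are finitely many of them, as $\chi(g)\neq1$. Since $N$ is normal, $G$ permutes these orbits. An element $x$ stabilizes the orbit of $g$ exactly when $xgx^{-1}=ygy^{-1}$ for some $y\in N$, that is, when $x\in NC$. Hence $[U:\chi(C)]=[G:NC]$ is finite, and the Claim is proved.

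\smallskip
By the Claim, $U$ is a finite union of cosets of a compact group, so it is compact. If $U$ is finite, then it lies in the cyclic group $F_p$. Suppose that $U$ is infinite. Then for every $g\notin N$ the group $C_G(g)$ is infinite, hence torsionfree, and $\chi$ is injective on it. As $g\in C_G(g)$, the element $\chi(g)$ has infinite order. Thus $U\cap F_p=\{1\}$, so $U$ embeds as a closed subgroup in $\Z_p^*/F_p\cong\Z_p$, and $U\cong\Z_p$.

In either case $U$ is admissible, and $U=\overline{\langle\chi(g)\rangle}$ for some $g\notin N$. For this $g$, the compact group $\chi(C_G(g))$ contains $\chi(g)$, so it equals $U$. Therefore $\chi$ restricts to a topological isomorphism $C_G(g)\to U$. Let $s$ be its inverse. The map
\[
\Z_p\rtimes U\to G,\qquad(a,u)\mapsto t(a)s(u),
\]
is a continuous bijection, and a homomorphism by \eqref{eq:chi}. Its domain is compact, so it is a topological isomorphism.
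\end{proof}

\noindent\textbf{Proof of Theorem B.} Combine Propositions \ref{prop:N} and \ref{prop:split}. \qed

\medskip

\noindent\textbf{Proof of Theorem A.} An infinite locally compact solvable hereditarily minimal group satisfies \PA\ by Facts \ref{fact:st} and \ref{fact:pr}. By Theorem B and Lemma \ref{lem:list}, it is topologically isomorphic to one of the listed groups. Conversely, these groups are hereditarily minimal by Lemma \ref{lem:list} and Proposition \ref{prop:suff}. \qed

\section{Proof of Theorem C}\label{sec:C}

The extension needs three more known results. None of them was used above.

\begin{fact}\label{fact:more}\leavevmode
\begin{enumerate}
\item \cite{PS} Minimal abelian groups are precompact.
\item \cite[Proposition 1.1.5]{Di} A locally solvable torsion group is locally finite.
\item \cite{HK} An infinite locally finite group has an infinite abelian subgroup.
\end{enumerate}
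\end{fact}

\noindent\textbf{Proof of Theorem C.} In view of Theorem A, only the necessity has to be shown. Let $G$ be an infinite complete locally solvable hereditarily minimal group. Its closed abelian subgroups are complete and minimal, hence compact by Fact \ref{fact:more}(1). So $G$ satisfies \PA\ by Fact \ref{fact:pr}.

If $G$ were torsion, it would have an infinite abelian subgroup by Fact \ref{fact:more}(2) and (3). The closure of this subgroup would be torsionfree by \PA, which is absurd. So $G$ has an element $x$ of infinite order.

Let $g_1,\dots,g_4\in G$ and $H=\overline{\langle x,g_1,\dots,g_4\rangle}$. The group $H$ is infinite and satisfies \PA. It is solvable, being the closure of a solvable subgroup. By Theorem B it is metabelian, so $[[g_1,g_2],[g_3,g_4]]=e$. As the $g_i$ were arbitrary, $G$ is metabelian. Now Theorem B and Lemma \ref{lem:list} apply to $G$ itself. \qed

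\section{Concluding remarks}\label{sec:rem}

\begin{remark}
For admissible $U$, the pair $(p,U)$ is determined by the topological group $G=\Z_p\rtimes U$. Indeed, the subgroup $N=\Z_p\times\{1\}$ equals $C_G(G')$. This is clear if $U$ is trivial, and otherwise it follows from Lemma \ref{lem:chi}, since $\{e\}\neq G'\leq N$. So $G$ determines $N$ and $p$. The homomorphism $\chi$ does not depend on the choice of $t$, so $G$ also determines $U=\chi(G)$. For fixed $p$, the subgroups $F$, $C_p^{p^n}$ and (when $p=2$) $U_n$ of Lemma \ref{lem:list} are all distinct. We thus recover the result of \cite[Section 5]{XDST} that no two groups of Example \ref{ex:list} are topologically isomorphic.
\end{remark}

\begin{remark}
Neither hypothesis of Theorem C can be omitted. The subgroup $\Z$ of $\Z_p$ is abelian and hereditarily minimal, but it is not compact. There are also infinite discrete, hence complete, hereditarily minimal groups; see \cite[Section 3.1]{XDST} for an account and references.
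\end{remark}

\end{document}
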